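\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}

\title[A direct proof of the $3k-4$ theorem]{A direct proof of Freiman's $3k-4$ theorem in compact connected abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $3k-4$ theorem of Jing and Meng for compact connected abelian groups. Their proof rests on Bilu's theorem, which is the same statement for tori. Ours does not use that theorem or any other $3k-4$ theorem. It needs only Kneser's theorem, the Pl\"unnecke--Ruzsa inequality and Parseval's identity. It also gives a stronger result: the density threshold does not depend on the ratio of the measures of the two sets.
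\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof that two small sets with a small sumset in a compact connected abelian group $G$ lie in parallel one dimensional Bohr sets. Throughout, $\mu$ is the Haar probability measure of $G$, and $\T=\R/\Z$. A \emph{character} is a continuous homomorphism to $\T$. A one dimensional Bohr set is the preimage of a compact arc under a surjective character.

\subsection{Freiman's $3k-4$ theorem}

Kneser~\cite{Kneser} proved that nonempty compact sets $A,B\subseteq G$ satisfy $\mu(A+B)\geq\min\{1,\mu(A)+\mu(B)\}$, and showed that the nondegenerate cases of equality come from one dimensional Bohr sets. Near equality was treated by Tao~\cite{Tao}, and quantitatively by Christ and Iliopoulou~\cite{CI}. The range corresponding to Freiman's theorem over $\Z$ is $\mu(A+B)<\mu(A)+2\mu(B)$, where $B$ is the smaller set. For small sets of comparable measure, Bilu~\cite{Bilu} settled this range when $G$ is a torus, and Jing and Meng~\cite{JM} recently extended his result to every $G$. We prove the following.

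\begin{theorem}\label{thm:main}
There is an absolute constant $\eta>0$ for which the following holds. If $A,B$ are compact subsets of a compact connected abelian group $G$ with
\begin{equation}\label{eq:hyp}
0<\mu(B)\leq\mu(A)\leq\eta\qquad\text{and}\qquad\mu(A+B)<\mu(A)+2\mu(B),
\end{equation}
then some surjective character $\chi:G\to\T$ maps $A$ into a compact arc of length at most $\mu(A+B)-\mu(B)$, and maps $B$ into a compact arc of length at most $\mu(A+B)-\mu(A)$.
\end{theorem}

This contains the main theorem of Jing and Meng~\cite[Theorem~1.1]{JM}. That theorem, like Bilu's, assumes in addition that $\mu(A)\leq\tau\mu(B)$ and has a threshold $\eta_\tau$ depending on $\tau$. Our $\eta$ is explicit but very small. No metrizability is assumed.

\subsection{The argument}

The proof in~\cite{JM} has three parts: approximation of $G$ by a torus, Bilu's theorem, and a lifting argument that removes the approximation error. The character, and arcs of almost the right length, come from Bilu's theorem, whose proof takes a paper of its own. We do without the first two parts. A crude Fourier estimate gives a character for which $A+B$ does not wrap around the circle. We then choose a character for which the two arcs are nearly as short as possible. With this choice, Kneser's theorem applied after lifting gives the exact bounds.

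Most of the ingredients are known. Lemma~\ref{lem:fourier} is the rectification argument of Green and Ruzsa~\cite{GR}, written for compact groups. Reducing modulo an extreme element is the method of Ruzsa~\cite{RuzsaDiam} on the line (see also~\cite{deRoton}), and of Lev and Smeliansky~\cite{LS} and Stanchescu~\cite{St} in $\Z$. In Section~\ref{sec:proof}, Case~1 adapts the coset count of~\cite{LS}, while the groups $\Gamma$ and $L$, the count on fibers and Case~2 are as in~\cite[Proposition~3.1]{JM}. All of these are proved here.

We add two observations. First, a nearly optimal character is a substitute for the normalization $\gcd=1$ in $\Z$, and this is what lets us use Kneser's theorem when $\ker\chi$ is disconnected. Second, it is enough to rectify an iterated sumset of the smaller set, because a packing argument then handles the larger one. This removes the dependence on $\tau$.

\subsection*{Organization}
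Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:rect} finds a character with no wrap-around. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and ends with an independent remark: if Bilu's theorem is granted, the theorem of Jing and Meng follows in a few lines with no lifting.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological groups}

All groups are abelian and Hausdorff. For $\theta\in\T$, let $\|\theta\|$ be its distance to $0$ and let $e(\theta)=e^{2\pi i\theta}$. As $G$ is connected, a nonzero character $\chi$ of $G$ is surjective, so it pushes $\mu$ forward to Lebesgue measure. For a nonempty compact $X\subseteq G$, the \emph{width} $w_\chi(X)$ is the length of a shortest compact arc containing $\chi(X)$, where $\T$ counts as an arc of length $1$. Thus $w_\chi(X)\geq\mu(X)$ when $\chi\neq0$.

We need the quotient integral formula~\cite[Section~2.6]{Folland} only for discrete subgroups.

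\begin{fact}\label{fact:quot}
Let $q:\Gamma\to Q$ be the quotient of a locally compact abelian group by a discrete subgroup. A Haar measure $\lambda$ on $\Gamma$ determines a Haar measure $\nu$ on $Q$, and conversely, so that for all compact $E\subseteq\Gamma$,
\[
\lambda(E)=\int_Q|E\cap q^{-1}(\xi)|\dd\nu(\xi).
\]
\end{fact}

\subsection{Additive combinatorics}

We write $nX$ for the $n$-fold sumset of $X$, with $0X=\{0\}$.

\begin{fact}[Kneser {\cite[Satz~1]{Kneser}}]\label{fact:kneser}
Let $X,Y$ be nonempty compact subsets of a compact abelian group $L$ with Haar measure $\nu$. If $\nu(X+Y)<\nu(X)+\nu(Y)$, then the subgroup $K=\{g\in L:g+X+Y=X+Y\}$ is open, and
\[
\nu(X+Y)=\nu(X+K)+\nu(Y+K)-\nu(K).
\]
In particular, if $L$ is connected, then $\nu(X+Y)\geq\min\{\nu(L),\nu(X)+\nu(Y)\}$.
\end{fact}

\begin{fact}[Pl\"unnecke--Ruzsa inequality {\cite[Theorem~1.3]{CGR}}]\label{fact:PR}
If compact sets $X,Y\subseteq G$ satisfy $0<\mu(X+Y)\leq R\mu(X)$, then $\mu(mY-nY)\leq R^{m+n}\mu(X)$ for all integers $m,n\geq0$.
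\end{fact}

\section{A rectification theorem}\label{sec:rect}

We first show that a small set of bounded growth lies in a short arc.

\begin{lemma}\label{lem:fourier}
For every $M\geq1$ there is $\delta>0$, depending only on $M$, such that the following holds. If $C\subseteq G$ is compact, $0\in C$, $0<\mu(C)\leq\delta$ and $\mu(3C-C)\leq M\mu(C)$, then some nonzero character $\chi$ satisfies $\|\chi(c)\|<1/12$ for all $c\in C$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(32M)$, and fix $n\geq2$ so large that
\[
\delta:=M^{-1}(2n)^{-M}-(1-\varepsilon)^{2n-2}>0.
\]
Write $\gamma=\mu(C)$. The sets $2C$ and $C-C$ lie in $3C-C$, so they have measure at most $M\gamma$.

Following Ruzsa's covering argument, take a maximal $T\subseteq2C-C$ for which the translates $x+C$, $x\in T$, are disjoint. They lie in $3C-C$, so $|T|\leq M$. Maximality gives $2C-C\subseteq T+C-C$. By induction, $mC\subseteq mC-C\subseteq(m-1)T+C-C$ for all $m\geq1$. Since $|(m-1)T|\leq m^{|T|}$, we get $\mu(mC)\leq Mm^M\gamma$.

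Let $f=\one_{2C}/\mu(2C)$ and $\rho=\max_{\chi\neq0}|\widehat f(\chi)|$; the maximum exists because $\widehat f$ is square summable. The $n$-fold convolution of $f$ has integral $1$ and is supported on $2nC$. By Cauchy--Schwarz and Parseval,
\[
\frac1{M(2n)^M\gamma}\leq\sum_\chi|\widehat f(\chi)|^{2n}\leq1+\rho^{2n-2}\|f\|_2^2\leq1+\frac{\rho^{2n-2}}{\gamma}.
\]
As $\gamma\leq\delta$, this gives $\rho\geq1-\varepsilon$. Take $\chi\neq0$ attaining $\rho$. For a suitable complex number $\zeta$ of modulus $1$,
\[
\int_{2C}|e(\chi(x))-\zeta|^2\dd\mu(x)=2(1-\rho)\mu(2C)\leq\frac{\gamma}{16}.
\]
For $c\in C$, both $C$ and $C+c$ lie in $2C$. The triangle inequality in $L^2(C)$ therefore gives
\[
|e(\chi(c))-1|\sqrt\gamma=\Big(\int_C|e(\chi(x+c))-e(\chi(x))|^2\dd\mu(x)\Big)^{1/2}\leq\frac{\sqrt\gamma}{2}.
\]
Since $2\sin(\pi/12)>1/2$, we conclude that $\|\chi(c)\|<1/12$.
\end{proof}

From now on, let $M=\exp(16)$ and $\eta=\delta/M$, with $\delta$ from Lemma~\ref{lem:fourier}. We abbreviate
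\[
\alpha=\mu(A),\qquad\beta=\mu(B),\qquad\sigma=\mu(A+B).
\]

\begin{proposition}\label{prop:rect}
If $A,B$ satisfy \eqref{eq:hyp}, then $w_\chi(A)+w_\chi(B)<1$ for some nonzero character $\chi$.
\end{proposition}

\begin{proof}
Translate $B$ so that $0\in B$. Let $k=\lceil\alpha/\beta\rceil$, so that $\alpha\leq k\beta\leq2\alpha$, and let $C=kB$. Fact~\ref{fact:kneser} gives $\mu(C)\geq\min\{1,k\beta\}\geq\alpha$. Since $\sigma\leq(1+4/k)\alpha$, Fact~\ref{fact:PR} gives
\[
\mu(C)\leq\mu(3C-C)\leq(1+4/k)^{4k}\alpha\leq M\alpha\leq\min\{\delta,M\mu(C)\}.
\]
Let $\chi$ be the character from Lemma~\ref{lem:fourier}. If $b\in B$ and $1\leq j\leq k$, then $jb\in C$, so $\|j\chi(b)\|<1/12$. Induction on $j$ shows that $\|j\chi(b)\|=j\|\chi(b)\|$ in this range. Hence $\|\chi(b)\|<1/(12k)$, and $w_\chi(B)<1/(6k)$ by compactness.

Cut $\T$ into $6k$ open arcs of equal length. If $\chi(A)$ meets all of them, choose $a_1,\dots,a_{3k}\in A$ with images in alternate arcs. The sets $a_i+B$ are then disjoint, so $\sigma\geq3k\beta\geq3\alpha$, contrary to \eqref{eq:hyp}. Thus $\chi(A)$ misses one of the arcs, and $w_\chi(A)\leq1-1/(6k)$.
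\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The rest of the proof uses only the conclusion of Proposition~\ref{prop:rect}, the positivity of $\alpha$ and $\beta$, and the inequality
\begin{equation}\label{eq:sym}
\sigma<\min\{\alpha+2\beta,\ 2\alpha+\beta\}.
\end{equation}
So $A$ and $B$ now play symmetric roles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be the infimum of $w_\chi(A)+w_\chi(B)$ over all nonzero characters. Then $0<\alpha+\beta\leq w<1$. Fix $\chi\neq0$ for which $h_A=w_\chi(A)$ and $h_B=w_\chi(B)$ satisfy
\begin{equation}\label{eq:choice}
h_A+h_B<\min\{1,2w\}.
\end{equation}
We will show that $\sigma\geq\alpha+h_B$. By symmetry we then also have $\sigma\geq\beta+h_A$, and the theorem follows.

\medskip
\noindent\emph{Step 1: lifting.}
Translate the sets so that $0\in A\cap B$, $\chi(A)\subseteq[0,h_A]$ and $\chi(B)\subseteq[0,h_B]$. The endpoints are attained, because these are shortest arcs. Let
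\[
\Gamma=\{(g,s)\in G\times\R:\chi(g)=s\bmod1\},
\]
with projections $p:\Gamma\to G$ and $t:\Gamma\to\R$. We call $t$ the height. Both maps are onto, and $p$ is the quotient by the discrete subgroup generated by $z=(0,1)$. Let $\lambda$ be the Haar measure on $\Gamma$ corresponding to $\mu$ in Fact~\ref{fact:quot}. Each slab $t^{-1}[u,v]$ is compact and has measure $v-u$. Put
\[
\tA=p^{-1}(A)\cap t^{-1}[0,h_A],\qquad\tB=p^{-1}(B)\cap t^{-1}[0,h_B].
\]
Since $p$ is injective on $t^{-1}[0,h_A+h_B]$, the sets $\tA$, $\tB$ and $\tA+\tB$ have measures $\alpha$, $\beta$ and $\sigma$.

All nonempty compact $X,Y\subseteq\Gamma$ satisfy
\begin{equation}\label{eq:BM}
\lambda(X+Y)\geq\lambda(X)+\lambda(Y).
\end{equation}
Indeed, if $x$ is a highest point of $X$ and $y$ is a lowest point of $Y$, then $X+y$ and $x+Y$ meet only in a level set of $t$, which is null.

\medskip
\noindent\emph{Step 2: no proper open subgroup of finite index in $\Gamma$ contains $\tB$.}
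Suppose $U$ is such a subgroup. If $\tA\not\subseteq U$, apply \eqref{eq:BM} to the disjoint sumsets $(\tA\cap U)+\tB$ and $(\tA\setminus U)+\tB$. This gives $\sigma\geq\alpha+2\beta$, contrary to \eqref{eq:sym}. So $\tA\subseteq U$ as well.

Take a nonzero character $\phi$ of $\Gamma$ that vanishes on $U$, and a real $\theta\in[-\frac12,\frac12]$ with $\phi(z)=\theta\bmod1$. The character $x\mapsto\theta t(x)-\phi(x)$ of $\Gamma$ vanishes at $z$, so it equals $\psi\circ p$ for a character $\psi$ of $G$. We have $\psi\neq0$, since otherwise the nontrivial finite group $\phi(\Gamma)$ would equal the connected group $\theta\R\bmod1$. But $\phi$ vanishes on $\tA$ and $\tB$, so by \eqref{eq:choice},
\[
w_\psi(A)+w_\psi(B)\leq|\theta|(h_A+h_B)<w.
\]
This contradicts the definition of $w$.

\medskip
\noindent\emph{Step 3: reduction modulo a highest point of $\tB$.}
Pick $b\in\tB$ with $t(b)=h_B>0$. Let $q:\Gamma\to L=\Gamma/\Z b$ be the quotient map, and let $\nu$ correspond to $\lambda$ in Fact~\ref{fact:quot}. The slab $t^{-1}[0,h_B]$ maps onto $L$, injectively apart from its two null faces. Hence $L$ is compact, $\nu(L)=h_B$, and
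\begin{equation}\label{eq:slab}
\nu(q(E))=\lambda(E)\qquad\text{for compact }E\subseteq t^{-1}[0,h_B].
\end{equation}
Write $\bar A=q(\tA)$, $\bar B=q(\tB)$ and $S=\bar A+\bar B\supseteq\bar A$.

Over each point of $S$, the fiber of $q$ contains more points of $\tA+\tB$ than of $\tA$. This is clear if the fiber misses $\tA$. Otherwise, note that $\tA\subseteq\tA+\tB$, and that adding $b$ to the highest point of $\tA$ in the fiber gives a new point. Integrating over any compact $W$ with $\bar A\subseteq W\subseteq S$, we obtain
\begin{equation}\label{eq:fiber}
\lambda\big((\tA+\tB)\cap q^{-1}(W)\big)\geq\alpha+\nu(W).
\end{equation}
In particular $\sigma\geq\alpha+\nu(S)$, and it remains to prove that $S=L$.

\medskip
\noindent\emph{Case 1: $h_A\leq h_B$.}
By \eqref{eq:sym} and \eqref{eq:slab},
\[
\nu(S)\leq\sigma-\alpha<\alpha+\beta=\nu(\bar A)+\nu(\bar B).
\]
Fact~\ref{fact:kneser} gives an open subgroup $K\leq L$ with $S+K=S$ and
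\begin{equation}\label{eq:kneser}
\nu(S)=\nu(\bar A+K)+\nu(\bar B+K)-\nu(K).
\end{equation}
Suppose $K\neq L$. Step~2, applied to $q^{-1}(K)$, shows that $\bar B\not\subseteq K$. As $0\in\bar B$, the set $\bar B$ meets at least two cosets of $K$, so $\nu(S)>\nu(\bar A+K)$ by \eqref{eq:kneser}. Choose $x\in\bar A$ and $y\in\bar B$ with $x+y\notin\bar A+K$, and define the nonempty compact sets
\[
X=\tA\cap q^{-1}(x+K),\quad Y=\tB\cap q^{-1}(y+K),\quad W=S\setminus(x+y+K)\supseteq\bar A.
\]
Applying \eqref{eq:slab} to $\tA\setminus X$ and $\tB\setminus Y$ gives
\[
\alpha-\lambda(X)\leq\nu(\bar A+K)-\nu(K),\qquad\beta-\lambda(Y)\leq\nu(\bar B+K)-\nu(K).
\]
By \eqref{eq:kneser}, the two right sides add up to $\nu(S)-\nu(K)=\nu(W)$. The subset $X+Y$ of $\tA+\tB$ is disjoint from $q^{-1}(W)$. Therefore \eqref{eq:fiber} and \eqref{eq:BM} yield
\[
\sigma\geq\alpha+\nu(W)+\lambda(X)+\lambda(Y)\geq2\alpha+\beta,
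\]
contrary to \eqref{eq:sym}. So $K=L$, and hence $S=L$.

\medskip
\noindent\emph{Case 2: $h_A>h_B$.}
Case~1, with $A$ and $B$ exchanged, gives $h_A\leq\sigma-\beta<\alpha+\beta$. The part of $\tA$ of height at most $h_B$ has measure at least $\alpha-(h_A-h_B)$. By \eqref{eq:slab},
\[
\nu(\bar A)+\nu(\bar B)\geq\alpha-(h_A-h_B)+\beta>h_B=\nu(L).
\]
Thus $\bar A$ meets $\xi-\bar B$ for every $\xi\in L$, and again $S=L$.
\end{proof}

We close with a remark that was not used above. A reader willing to quote Bilu's theorem can obtain the version with $\mu(A)\leq\tau\mu(B)$ and a threshold $\eta_\tau$ without any lifting. Bilu's theorem~\cite[Theorem~1.4]{Bilu} is that version for $G=\T^d$, with a threshold $c_\tau$ independent of $d$.

Take $\eta_\tau=\min\{c_{2\tau}/2,1/6\}$ and $0<\varepsilon<\min\{\beta,\alpha+2\beta-\sigma\}$. Every neighborhood of $0$ in $G$ contains the kernel of a quotient map $\pi$ onto a torus. By outer regularity we may choose $\pi$, as in~\cite{JM}, so that it increases the measures of $A$, $B$ and $A+B$ by less than $\varepsilon$. Bilu's theorem with parameter $2\tau$ applies to $\pi(A)$ and $\pi(B)$, in one order or the other. It gives a nonzero character $\chi_\varepsilon$ of $G$ with
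\[
w_{\chi_\varepsilon}(A)\leq\sigma-\beta+\varepsilon<\tfrac13,\qquad w_{\chi_\varepsilon}(B)\leq\sigma-\alpha+\varepsilon.
\]
The first bound forces $|\widehat{\one_A}(\chi_\varepsilon)|\geq\alpha\cos(\pi/3)=\alpha/2$. By Parseval, at most $4/\alpha$ characters have this property. So a single character occurs along a sequence $\varepsilon\to0$, and it satisfies both bounds with $\varepsilon=0$.

\end{document}
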